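\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Asn}{\mathcal{A}_{sn}}
\newcommand{\Jsn}{\mathcal{J}_{sn}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\mathbin{\Box}}

\title[Nilpotence of algebras of invariant differences]{A short proof of White's nilpotence theorem for algebras of invariant differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Invariant difference, Arens product, nilpotent ideal, just infinite group, branch group}
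\subjclass[2020]{43A07 (primary); 43A20, 20E08 (secondary)}

\begin{document}

\begin{abstract}
White proved that the algebra $\Asn(G)$ generated by the invariant differences on the subnormal subgroups of an amenable just infinite group $G$ is nilpotent exactly when $G$ is not a branch group, and computed its index. We give a short proof, based on a single filtration of $\ell^1(G)^{**}$ by left ideals. The proof applies equally to the left ideal $\Jsn(G)$ generated by $\Asn(G)$, for which White left the general statement open. It also yields White's two accompanying theorems on $\rad \ell^1(G)^{**}$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Fix an amenable group $G$, and give $\ell^1(G)^{**}$ the first Arens product $\Box$, so that it becomes the convolution algebra of bounded finitely additive measures on $G$. An \emph{invariant difference} on a subgroup $H$ is a left-invariant measure on $H$ of total mass zero. White \cite{W20} introduced the algebra $\Asn(G)$ and the left ideal $\Jsn(G)$ generated by the invariant differences on all subnormal subgroups of $G$. The purpose of this article is to give a simple proof of the following theorem. The group-theoretic terms, including the structure lattice $\cL(G)$, are explained in Section 2.

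\begin{theorem}\label{main}
Suppose that $G$ is amenable and just infinite, and let $A$ denote $\Asn(G)$ or $\Jsn(G)$. Then $A$ fails to be nilpotent precisely when $G$ is a branch group. Its index of nilpotence is
\begin{enumerate}
\item[\rm (i)] $\rank G+1$, if $G$ is finitely generated and virtually abelian;
\item[\rm (ii)] $\log_2|\cL(G)|+1$ in all other cases, this quantity being infinite for branch groups.
\end{enumerate}
\end{theorem}

For $\Asn(G)$ this is \cite[Theorem 1.1]{W20}. For $\Jsn(G)$, White proved it for virtually abelian groups and for hereditarily just infinite groups, and left the general statement open \cite[Section 4]{W20}.

The main work lies in bounding the index from above. White's proof, which is the only earlier one that we know, decomposes every factor of a long product along cosets, multiplies out, and moves the resulting point masses to one end. The terms are then shown to vanish by an induction on rank in the virtually abelian case \cite[Lemma 4.2, Theorem 4.3]{W20}, and by two nested inductions that follow their supports in the remaining case \cite[Lemmas 4.4 and 4.5, Proposition 4.6]{W20}.

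We replace both arguments by Proposition \ref{filtration}, which only ever examines a product of two elements. Roughly speaking, let $V_k$ be the span of the measures that are invariant under some subgroup of rank at least $k$. Conjugation preserves rank, and this makes $V_k$ a left ideal. Multiplication by an invariant difference sends $V_k$ into $V_{k+1}$, and nilpotence follows. Since membership of $V_k$ puts no condition on the support of a measure, we need neither a normal form for products nor specially chosen transversals.

The principle that an invariant difference either kills a measure or enlarges its invariance is already at work in White's treatment of $\Z^n$ \cite[Lemma 4.2]{W20}, and the elementary facts of Section 3 also come from that paper. Our contribution is the filtration, which lets this principle handle all the cases at once. The proof of Theorem \ref{main} quotes just two results, both of which White also uses: the Wilson--Grigorchuk classification of just infinite groups, and the existence of two distinct invariant means on an infinite amenable group. Everything else is proved here.

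The same proposition gives the other two main results of \cite{W20}, namely Theorems 1.2 and 1.3 there.

\begin{theorem}\label{branch}
For an amenable branch group $G$, both $\ell^1(G)^{**}$ and $\Jsn(G)$ have nilpotent left ideals of arbitrarily large index, and some element of $\rad\ell^1(G)^{**}$ is not nilpotent.
\end{theorem}

\begin{theorem}\label{square}
Every amenable just infinite group $G$ with $(\rad\ell^1(G)^{**})^{\Box 2}=\{0\}$ is hereditarily just infinite.
\end{theorem}

The use of differences of invariant means to produce radical elements goes back to Civin and Yood \cite{CY}. These two theorems were motivated by a question of Dales and Lau \cite[Chapter 14, Question 3]{DL}, who asked whether the radical must have square zero. The first counterexamples were given in \cite{W18}, using a different chain of ideals, defined by coordinate projections.

Section 2 collects the background and the group theory that we need, and Section 3 contains two lemmas on products of measures. We construct the filtration and prove Theorem \ref{main} in Section 4. Theorems \ref{branch} and \ref{square} are deduced in Section 5.

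\section{Background and Notation}

\subsection{General Notation}
The \emph{index of nilpotence} of an algebra $A$ is the least $n$ with $A^n=\{0\}$, and is infinite if there is no such $n$. The Jacobson radical $\rad A$ of a unital Banach algebra is a closed ideal containing all nilpotent left ideals. The indicator function of a set $E$ is $\chi_E$.

\subsection{Group Theory}
For $H\le G$ and $t\in G$ we put $H^t=tHt^{-1}$. Given a direct product $L_1\times\dots\times L_n$ and $I\subseteq\{1,\dots,n\}$, we put $L_I=\prod_{i\in I}L_i$, with $L_\emptyset=1$. A finitely generated virtually abelian group $G$ has a normal subgroup of finite index isomorphic to some $\Z^n$, and then $\rank G=n$.

An infinite group is \emph{just infinite} if its non-trivial normal subgroups all have finite index, and \emph{hereditarily just infinite} if its non-trivial subnormal subgroups all do. As in \cite{W20}, the latter class includes the infinite simple groups. Two subgroups are \emph{commensurable} if their intersection has finite index in each. When $G$ is just infinite and not virtually abelian, its \emph{structure lattice} $\cL(G)$ is the set of commensurability classes of its subnormal subgroups. Only the cardinality of this set will matter.

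\begin{definition}[see {\cite[Definition 1.1]{BGS}}]\label{defbranch}
An infinite group $G$ is a \emph{branch group} if it has normal subgroups $M_1\ge M_2\ge\cdots$ of finite index and with trivial intersection, together with decompositions $M_j=L_{j,1}\times\dots\times L_{j,k_j}$, such that $G$ permutes the factors of $M_j$ transitively by conjugation, and each factor of $M_j$ contains $k_{j+1}/k_j\ge2$ of the factors of $M_{j+1}$.
\end{definition}

In particular, all the factors are infinite and $k_j\to\infty$. The following classification is due to Wilson \cite{Wi71} and Grigorchuk \cite{Gr00}.

\begin{theorem}\label{trichotomy}
A just infinite group $G$ is of one of the following types:
\begin{enumerate}
\item[\rm (1)] $G$ is a branch group;
\item[\rm (2)] $G$ has a normal subgroup $M\cong\Z^n$ of finite index;
\item[\rm (3)] $G$ has a normal subgroup $M=L_1\times\dots\times L_n$ of finite index, where each $L_i$ is hereditarily just infinite and not virtually abelian.
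\end{enumerate}
\end{theorem}

Types (2) and (3) are often stated together, with $M$ a direct power of a hereditarily just infinite group $L$. If $L$ is virtually abelian then so is $G$, and $G$ is of type (2): a non-trivial element of an abelian normal subgroup of finite index has finitely many conjugates, and these generate a subgroup of finite index.

The next lemma is a form of \cite[Proposition 7]{Wi71}. We include a proof by a standard commutator argument.

\begin{lemma}\label{subproducts}
Let $M$ be as in Theorem \ref{trichotomy}(3), let $H$ be subnormal in $M$, and put $I(H)=\{i: H\cap L_i\ne1\}$. Then $H$ is a subgroup of finite index in $L_{I(H)}$.
\end{lemma}

\begin{proof}
For $i\in I(H)$, the subnormal subgroup $H\cap L_i$ has finite index in $L_i$. It remains to show that, for $i\notin I(H)$, the projection $P$ of $H$ to $L_i$ is trivial.

Write $H=H_d\lhd\dots\lhd H_1=M$, and let $P=P_1\ge P_2\ge\cdots$ be the lower central series of $P$. Since $P_{j+1}=[P_j,P]=[P_j,H]$ and $[H_j,H]\le H_{j+1}$ for $j<d$, we have $P_j\le H_j$ for all $j\le d$. Hence $P_d\le H\cap L_i=1$, and $P$ is nilpotent. Its centre is an abelian subnormal subgroup of $L_i$, which cannot have finite index and so is trivial. Therefore $P=1$.
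\end{proof}

\subsection{The Arens Product}
We view $\Phi\in\ell^1(G)^{**}=\ell^\infty(G)^*$ as the finitely additive measure $\Phi(E)=\langle\Phi,\chi_E\rangle$, and write $\int f\,d\Phi$ for $\langle\Phi,f\rangle$. The translate of $\Phi$ by $g\in G$ is given by $(g\Phi)(E)=\Phi(g^{-1}E)$. In this notation the definition of the first Arens product reads
\begin{equation}\label{arens}
(\Psi\bx\Phi)(E)=\int (g\Phi)(E)\,d\Psi(g)\qquad(E\subseteq G).
\end{equation}
This product is associative, the point mass $\delta_e$ is its identity, and $\delta_g\bx\Phi=g\Phi$.

The restriction of $\Psi$ to $C\subseteq G$ is defined by $\Psi|_C(E)=\Psi(E\cap C)$, so that
\begin{equation}\label{restrict}
g(\Psi|_C)=(g\Psi)|_{gC}.
\end{equation}
We call $\Psi$ \emph{supported on} $C$ if $\Psi=\Psi|_C$. In that case $\int f\,d\Psi$ depends only on the values of $f$ on $C$.

\section{Products of Invariant Differences}
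\noindent
For a subgroup $H$ of a group $G$, put
$$\Fix(H)=\{\Phi\in\ell^1(G)^{**}: h\Phi=\Phi\text{ for all }h\in H\}.$$
The space $\D(H)$ of \emph{invariant differences on $H$} consists of those $\Gamma\in\Fix(H)$ that are supported on $H$ and satisfy $\Gamma(H)=0$. The spaces $\D(H)$ with $H$ subnormal in $G$ generate the subalgebra $\Asn(G)$ and the left ideal $\Jsn(G)$ of $\ell^1(G)^{**}$. No closures are taken, and $\Asn(G)\subseteq\Jsn(G)$.

Both lemmas of this section follow directly from \eqref{arens}; compare \cite[Lemmas 3.5--3.7]{W20}.

\begin{lemma}\label{basic}
Let $N\le G$ and $\Phi\in\Fix(N)$.
\begin{enumerate}
\item[\rm (i)] If $H\le G$ and $[H:H\cap N]<\infty$, then $\Gamma\bx\Phi=0$ for all $\Gamma\in\D(H)$.
\item[\rm (ii)] If $N\lhd M\le G$ and $\Psi$ is supported on a coset $tM$, then $\Psi\bx\Phi\in\Fix(N^t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The finitely many left cosets of $H\cap N$ in $H$ have equal $\Gamma$-measure, and this measure is $0$ because $\Gamma(H)=0$. The integrand in \eqref{arens} is constant on each of them.

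(ii) For $g\in tM$, the measure $g\Phi$ is fixed by $N^g=N^t$. So on $tM$ the integrand in \eqref{arens} is unchanged when $E$ is replaced by $s^{-1}E$ with $s\in N^t$.
\end{proof}

\begin{lemma}\label{lower}
Suppose that $L_1\times\dots\times L_n\le G$, with each $L_i$ infinite and amenable. Then there exist $\Gamma_i\in\D(L_i)$ such that $\Gamma_1\bx\cdots\bx\Gamma_n\ne0$.
\end{lemma}

\begin{proof}
Every infinite amenable group has more than one left-invariant mean \cite{Ch}. Subtracting two such means gives $\Gamma_i\in\D(L_i)$ and $E_i\subseteq L_i$ with $\Gamma_i(E_i)\ne0$. Put $E=E_1\cdots E_n$. For $g_i\in L_i$ we have $\chi_E(g_1\cdots g_n)=\prod_i\chi_{E_i}(g_i)$, so \eqref{arens} gives
\[
(\Gamma_1\bx\cdots\bx\Gamma_n)(E)=\int\!\cdots\!\int\chi_E(g_1\cdots g_n)\,d\Gamma_n(g_n)\cdots d\Gamma_1(g_1)=\prod_{i=1}^n\Gamma_i(E_i)\ne0.\qedhere
\]
\end{proof}

\section{Nilpotence of $\Asn(G)$ and $\Jsn(G)$}
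\noindent
All of our upper bounds come from the next proposition. By a \emph{steep chain of length $k$} we mean a chain of subgroups $N_0<N_1<\dots<N_k$ in which every index $[N_j:N_{j-1}]$ is infinite.

\begin{proposition}\label{filtration}
Let $M$ be a normal subgroup of finite index in a group $G$. Let $\cN$ be a family of normal subgroups of $M$ that contains $1$, is closed under products and under conjugation by $G$, and has no steep chain of length $n+1$. Let $J$ be the left ideal of $\ell^1(G)^{**}$ generated by the spaces $\D(H)$, for all $H\le G$ having a finite index subgroup in $\cN$. Then $J^{\Box(n+1)}=\{0\}$.
\end{proposition}

\begin{proof}
Let $\cN_k$ be the set of largest terms of steep chains of length $k$ in $\cN$; it is closed under conjugation by $G$. Define the linear subspace
$$V_k=\sum_{N\in\cN_k}\Fix(N).$$
Then $V_0=\ell^1(G)^{**}$ since $1\in\cN_0$, and $V_{n+1}=\{0\}$ since $\cN_{n+1}$ is empty. We shall show that $J\bx V_k\subseteq V_{k+1}$.

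Take $N\in\cN_k$ and $\Phi\in\Fix(N)$. For any $\Psi\in\ell^1(G)^{**}$, Lemma \ref{basic}(ii) gives
\begin{equation}\label{split}
\Psi\bx\Phi=\sum_{tM\in G/M}\Psi|_{tM}\bx\Phi,\qquad\text{where }\ \Psi|_{tM}\bx\Phi\in\Fix(N^t).
\end{equation}
Hence every $V_k$ is a left ideal. It is therefore enough to prove that $\Gamma\bx\Phi\in V_{k+1}$ when $\Gamma\in\D(H)$ and $H$ has a finite index subgroup $K\in\cN$.

If $[KN:N]=[K:K\cap N]$ is finite, then so is $[H:H\cap N]$, and $\Gamma\bx\Phi=0$ by Lemma \ref{basic}(i).

Otherwise $KN\in\cN_{k+1}$. Apply \eqref{split} with $\Psi=\Gamma$. Only the cosets that meet $H$ contribute, so we may take $t\in H$, and then $K^t\le H\cap M$. Thus left translation by $K^t$ preserves both $\Gamma$ and the coset $tM=Mt$. By \eqref{restrict} it fixes $\Gamma|_{tM}$, and so by associativity it fixes $\Gamma|_{tM}\bx\Phi$. Consequently
$$\Gamma|_{tM}\bx\Phi\in\Fix(K^t)\cap\Fix(N^t)=\Fix\big((KN)^t\big)\subseteq V_{k+1},$$
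and summing over the cosets gives $\Gamma\bx\Phi\in V_{k+1}$.

We conclude that $J^{\Box(n+1)}=J^{\Box(n+1)}\bx\delta_e\subseteq V_{n+1}=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G$ is a branch group. For arbitrarily large $k$ it contains a direct product of $k$ infinite subnormal subgroups. These are amenable, so $A^{\Box k}\ne\{0\}$ by Lemma \ref{lower}. No two of them are commensurable, so $|\cL(G)|\ge k$. Hence $A$ is not nilpotent and $\cL(G)$ is infinite.

Now let $G$ be of type (2) or (3), with $M$ and $n$ as in Theorem \ref{trichotomy}. Lemma \ref{lower}, applied to the $n$ direct factors of $M$, shows that $A^{\Box n}\ne\{0\}$. Let $\cN$ be the family of all normal subgroups of $M$. It contains $1$ and is closed under products and under conjugation by $G$. We check that its steep chains have length at most $n$, and that each subnormal subgroup $H$ of $G$ has a finite index subgroup in $\cN$.

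In type (2), rank increases strictly along a steep chain, and $H\cap M\in\cN$.

In type (3), Lemma \ref{subproducts} shows that the set $I(N)\subseteq\{1,\dots,n\}$ increases strictly along a steep chain. It also shows that $H\cap M$ has finite index in some $L_I$. The normal core of $H\cap M$ in $L_I$ then has finite index in $H$, and it belongs to $\cN$ because $L_I$ is a direct factor of $M$.

In both types Proposition \ref{filtration} applies, and $A\subseteq J$. So the index of nilpotence of $A$ is exactly $n+1$. In type (2) we have $n=\rank G$. In type (3), every subnormal subgroup of $G$ is commensurable with some $L_I$, as we have just seen, and the $2^n$ groups $L_I$ are subnormal and pairwise incommensurable. Hence $n=\log_2|\cL(G)|$.
\end{proof}

The argument for type (2) did not use that $G$ is just infinite. It therefore gives the index $\rank G+1$ for every finitely generated virtually abelian group, which is \cite[Theorem 4.3]{W20}.

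\section{Branch Groups and $\rad\ell^1(G)^{**}$}
\noindent
We end with the two theorems on the radical. The deductions follow those in \cite[Section 5]{W20}, except that Proposition \ref{filtration} replaces the separate construction of nilpotent ideals made there.

\begin{proof}[Proof of Theorem \ref{branch}]
Let $M=L_1\times\dots\times L_k$ be one of the decompositions in Definition \ref{defbranch}. Since $G$ permutes the factors, the family $\cN=\{L_I: I\subseteq\{1,\dots,k\}\}$ satisfies the hypotheses of Proposition \ref{filtration} with $n=k$. By that proposition and Lemma \ref{lower}, the left ideal of $\ell^1(G)^{**}$ generated by $\D(L_1),\dots,\D(L_k)$ is nilpotent of index exactly $k+1$. It lies in $\Jsn(G)$, and $k$ can be taken arbitrarily large.

All these left ideals lie in the Banach algebra $\rad\ell^1(G)^{**}$, which is therefore not nilpotent. A Banach algebra in which every element is nilpotent is itself nilpotent \cite{G69}, so the radical has a non-nilpotent element.
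\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
By Theorem \ref{branch}, $G$ is of type (2) or (3). The left ideal $\Jsn(G)$ is then nilpotent of index $n+1$, and so lies in the radical. This forces $n=1$, so that $M$ is hereditarily just infinite.

By induction along a subnormal series, it suffices to prove that $H$ has finite index in $G$ whenever $1\ne H\lhd K$ and $K$ is subnormal of finite index in $G$. If it does not, then $H\cap M=1$, so $H$ is finite. Also $H$ has finitely many conjugates, being normalised by $K$. Dietzmann's lemma \cite[14.5.7]{Ro} says that a finite conjugation-invariant set of elements of finite order generates a finite subgroup. The normal closure of $H$ is thus finite and non-trivial, which is impossible in a just infinite group.
\end{proof}

\end{document}
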